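\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\xp}{x_{I\!\!P}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\av}{{\rm av}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}

\begin{document}

\begin{center}
{\Large\bf Diffractive Heavy Flavour Production\\[2mm]
beyond Pomeron Factorisation}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive single and double diffractive heavy flavour cross sections in hadron--hadron collisions without assuming Pomeron factorisation or a gap survival factor. At leading power, all rescattering is contained in one process--independent density matrix of the two incoming partons. We obtain its leading--order evolution equation with exact colour. Its colour trace satisfies DGLAP evolution in both momentum fractions. Colour correlations can multiply the gluon fusion rate by any factor between 0 and $128/7$. We prove that, for every input, their effect is bounded by a Sudakov factor, so that colour--averaged partonic cross sections are recovered at large quark mass. For a reference luminosity evolved from 2~GeV, the effect is at most 35\% at the top threshold and below 10\% at a pair mass of 1~TeV.
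\end{abstract}

\section{Introduction}

A small fraction of the hard events at the Tevatron and the LHC leave a beam hadron intact. We call an event {\em single diffractive} if one hadron is detected with nearly its full momentum,
\begin{equation}
h_1+h_2\longrightarrow h_1+Q\bar Q+X ,
\end{equation}
and {\em double diffractive} if both are. Here $Q$ is a charm, bottom or top quark. Heyssler \cite{heyssler} predicted these rates by treating the Pomeron as a hadron with universal parton distributions \cite{is}. For bottom at the Tevatron he found a single diffractive fraction of about 3--13\%. The CDF collaboration later measured $(0.62\pm0.19\pm0.16)\%$, and found a similar deficit for dijets \cite{cdf}.

The reason is known. Hard factorisation holds in diffractive deep inelastic scattering \cite{collins}. In hadron--hadron collisions it fails, because the interactions of the spectators do not cancel when a hadron is tagged \cite{collins,cfs}. Current predictions keep the factorised formula and multiply it by a {\em survival factor} \cite{gap}. Typical LHC values are 0.05 and 0.02 for single and double diffractive charm and bottom \cite{lms}, and 0.03 for double diffractive top \cite{gmrt}. The kinematic dependence of this factor has been studied in Reggeon models \cite{enh}. Dipole calculations describe particular factorisation--breaking mechanisms \cite{dipole}, and a Regge factorisation has recently been derived for $pp$ diffraction without a hard subprocess \cite{alss}. We know of no general formula that replaces the broken theorem for hard diffraction. In particular, it has not been shown that the usual partonic cross sections may be used at all, since rescattering correlates the colours of the incoming partons.

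This paper has three aims. The first is to reduce the cross section, with rescattering to all orders, to a density matrix of two partons. The second is to find how this matrix depends on the hard scale. The third is to bound the error of the colour average without any model of the colour correlations.

Several of our tools come from other problems. The use of causality to remove final--state interactions goes back to the proofs of inclusive factorisation \cite{css}. The Sudakov suppression of colour non--singlet exchange between an amplitude and its conjugate is known from double parton scattering \cite{dps}, where the colour factors of our kernels also occur. It is known as well for initial states that are not averaged over colour or weak isospin \cite{ccc}. What is new here is the reduction of hard diffraction to a problem of this kind, and the bounds that follow from positivity.

Section~2 states our assumptions and derives the cross section. Section~3 contains the evolution equation and the general bound. Section~4 applies the results to the Tevatron and the LHC, and Section~5 summarises them.

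\section{Kinematics and the Diffractive Cross Section}

Hadron 1 moves in the plus direction and hadron 2 in the minus direction, with $p^\pm=E\pm p_z$. A tagged hadron loses a momentum fraction $\xp\lesssim0.1$. We integrate over its azimuth and over any range of $\xp$ and $t$, and write $\sigma^D$ for either $\sigma^{SD}$ or $\sigma^{DD}$. The event is defined by the tag alone, so no radiation is vetoed.

Let $Q_r$ be the transverse momentum scale of the hadronic wave functions and of the rescattering. We choose a starting scale $Q_0$ with $Q_r\ll Q_0<M$. The hard scale $M$ is of the order of the pair mass $\sqrt{\hat s}$ and does not exceed it.

We start from the separation of scales in Eqs.~(2.1) and (2.7) of Ref.~\cite{bnss}. At leading power, one parton from each hadron enters a hard amplitude $A_n$ for $a+b\to n$ partons. The fields below $Q_0$ see each outgoing hard parton as a Wilson line from the origin. The cross section is $A_n$ times its conjugate, contracted with a low--energy matrix element $W_n$ that still contains all interactions between the two hadrons. Ref.~\cite{bnss} considers a jet veto. We adopt the same power counting, replace the veto by the tag, and leave the helicity indices open. As in \cite{collins}, we take a tagged hadron to be formed in the collinear sector of its beam. It is separated from all partons above $Q_0$ by at least $\ln[(1-\xp)Q_0/(\xp M_p)]$ in rapidity, about three units for $\xp=0.1$ and $Q_0=2$~GeV. These standard ingredients are our assumptions. They give
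\begin{equation}\label{W}
W_n=\langle h_1h_2|\,\big({\rm T}[U_n{\cal O}]\big)^\dagger\,{\cal N}\;{\rm T}[U_n{\cal O}]\,|h_1h_2\rangle .
\end{equation}
The positive operator ${\cal N}$ counts the tagged hadrons, and $U_n$ is the product of the outgoing Wilson lines. The operator ${\cal O}$ contains the fields of $a$ and $b$ at momentum fractions $x_1$ and $x_2$, their incoming Wilson lines, and any number of Glauber interactions between the collinear and soft sectors \cite{rs}.

We now show that $U_n$ drops out. Soft plus momenta are negligible in the collinear sector of hadron 1. That sector therefore couples to soft fields only on the plane $x^-=0$, and the other sector only on $x^+=0$. Every soft field in ${\cal O}$ lies on one of these planes. An outgoing hard parton has $p^+>0$ and $p^->0$, so its Wilson line lies in the wedge $x^+>0$, $x^->0$. The causal future of any point of the wedge stays inside the wedge and meets neither plane. Since fields commute at spacelike separation in Feynman gauge,
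\begin{equation}\label{causal}
{\rm T}[U_n{\cal O}]={\rm T}[U_n]\,{\rm T}[{\cal O}].
\end{equation}
The factor ${\rm T}[U_n]$ is the time--ordered exponential of a Hermitian coupling between the soft field and the outgoing colour charges, so it is unitary. It commutes with ${\cal N}$, which acts on the collinear sectors. It therefore cancels against its conjugate in Eq.~(\ref{W}).

Hence $W_n$ is the unit matrix in the outgoing colours times a matrix $\rho_{ab}$ that is independent of $n$ and of the outgoing directions. Regarding $A_n$ as a map from the incoming to the outgoing colours and spins, we obtain
\begin{equation}\label{master}
\sigma^D=\sum_{a,b}\int dx_1dx_2\,\Tr\big[\rho_{ab}(x_1,x_2;Q_0)\,H_{ab}(x_1,x_2;Q_0)\big],
\qquad H=\sum_n\int A_n^\dagger A_n ,
\end{equation}
up to powers of $Q_r/Q_0$. The last integral includes the phase space and the flux factor.

The {\em diffractive density matrix} $\rho_{ab}$ acts on the colours and spins of $a$ and $b$. It depends on $s$ and on the tag, but not on the hard process. With $Q_0$ a transverse momentum cut--off, it is positive by Eq.~(\ref{W}). Both $\rho$ and $H$ commute with the total colour $T_a+T_b$. No spectator interaction has been assumed to cancel. Individual amplitudes do depend on the outgoing directions \cite{cfr}; the cancellation requires the sum over soft radiation.

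We need $H$ at Born level. Let $\beta^2=1-4m_Q^2/\hat s$ and $v=\beta\cos\theta$, where $\theta$ is the angle between the quark and parton $a$ in the pair frame. For gluons of colours $A$ and $B$, the amplitude is the abelian one times the colour matrix \cite{ghl}
\begin{equation}\label{born}
\frac{1+v}{2}\,t^At^B+\frac{1-v}{2}\,t^Bt^A
=\frac{\delta^{AB}}{6}+\frac12\big(d^{ABC}+ivf^{ABC}\big)t^C .
\end{equation}
Thus $dH/dv=K(v)\otimes d\hat\sigma/dv$, where the colour operator $K$ has mean eigenvalue one. After integration over the azimuth, the spin matrix $d\hat\sigma/dv$ is diagonal in the scalar, pseudoscalar and $|J_z|=2$ states. The standard helicity amplitudes give, with $r=\beta^2-v^2$,
\begin{gather}
\frac{d\hat\sigma_{gg}}{dv}=\frac{\pi\alpha_S^2}{96\,\hat s}\,\frac{7+9v^2}{(1-v^2)^2}\;h,\nonumber\\
h_{0^+}=4\beta^2(1-\beta^2),\qquad h_{0^-}=4(1-\beta^2),\qquad h_2=2r(2-r).\label{spin}
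\end{gather}
For $q\bar q$ annihilation only $|J_z|=1$ contributes, with $d\hat\sigma/dv=2\pi\alpha_S^2(2-r)/(9\hat s)$ and $K=1+\frac34T_a\cdot T_b$.

To write $K$ for gluons, define $(F^C)_{A'A}=-if^{CA'A}$ and $(D^C)_{A'A}=d^{CA'A}$. Let
\[
\Pi=\tfrac12\big(\delta^{AB}\delta^{A'B'}+\delta^{AB'}\delta^{A'B}\big)-\tfrac18-\tfrac35D_1\cdot D_2
\]
be the projector on the {\bf 27} between the index pairs $AA'$ and $BB'$. The two squared terms on the left of Eq.~(\ref{born}) have traces $\frac1{12}+\frac18(D_1\mp F_1)\cdot(D_2\pm F_2)$. In SU(3), the six orderings of a trace of four generators add up to $\frac14(\delta\delta+\delta\delta+\delta\delta)$. The four with $A$ next to $A'$ give $\frac13+\frac12D_1\cdot D_2$. The two interference traces therefore add up to $-\frac1{48}-\frac15D_1\cdot D_2+\frac12\Pi$. Dividing by the mean eigenvalue $(7+9v^2)/192$, we find
\begin{align}
K=1+\frac{1}{7+9v^2}\Big[&-12(1+v^2)\,F_1\cdot F_2+\tfrac{12}{5}(1+9v^2)\,D_1\cdot D_2\nonumber\\
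&+24(1-v^2)\,\Pi+24v\,(D_1\cdot F_2-F_1\cdot D_2)\Big].\label{K}
\end{align}

We write $\cL_{ab}$ for the colour trace of $\rho_{ab}$. It is a spin matrix, whose trace $L_{ab}$ is the joint diffractive luminosity. We write $\sigma^\av$ for the cross section with $K$ replaced by one. The calculations of Refs.~\cite{heyssler,lms,gmrt} make this replacement. They also take $\cL$ to be unpolarised and proportional to a product of parton distributions.

\section{Evolution of the Colour Correlations}

\subsection{A Closed Equation}

We lower the cut--off $k$ on the hard amplitudes in small steps and use the one--loop infrared limits \cite{cdt}, as in amplitude--level parton evolution \cite{bnss,shower}. That evolution generally involves the colours of arbitrarily many partons. For $H$ it closes on the incoming pair. There are three kinds of contribution.

\begin{description}
\item[Soft gluons.] The emission of a gluon with momentum $q$, colour $C$ and real polarisation $\epsilon$ changes $A$ into $O^CA-AI^C$. Here
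\[
O^C=\sum_{j\ {\rm out}}s_jT_j^C,\qquad I^C=s_aT_a^C+s_bT_b^C,\qquad s_i=g\,\frac{p_i\cdot\epsilon}{p_i\cdot q},
\]
for massive and massless partons alike. Apart from phases, the corresponding virtual correction is $-\frac12(O^CO^CA-2O^CAI^C+AI^CI^C)$. In $A^\dagger A$ every term containing $O$ cancels between the two, leaving
\[
I^CHI^C-\tfrac12\{I^CI^C,H\}=-\tfrac12[I^C,[I^C,H]]=-\tfrac12(s_a-s_b)^2\,[T_a^C,[T_a^C,H]].
\]
The last step uses $[T_a+T_b,H]=0$. The polarisation sum of $(s_a-s_b)^2$ is $4g^2/q_T^2$, and the phase space is $dy\,dq_T^2/(16\pi^2)$. With $\ab=\alpha_S(k)/2\pi$,
\begin{equation}\label{soft}
\delta H=-\ab\,dy\,\frac{dk^2}{k^2}\,[T_a^C,[T_a^C,H]] .
\end{equation}
The double commutator is unchanged if $T_a$ is replaced by $T_b$. This is the soft evolution familiar from \cite{ccc}.

\item[Coulomb phases.] These give $\delta A=i(C_{\rm out}A+AC_{\rm in})$, with Hermitian $C_{\rm out}$ and $C_{\rm in}\propto T_a\cdot T_b$. Thus $\delta H=i[H,C_{\rm in}]$. This vanishes, because $2T_a\cdot T_b=(T_a+T_b)^2-C_a-C_b$ commutes with $H$. Here $C_g=3$ and $C_q=\frac43$. The cancellation holds after any number of steps, so the super--leading logarithms of veto observables \cite{bnss,sll} are not generated.

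\item[Collinear splittings.] For an outgoing parton, real and virtual terms cancel in $A^\dagger A$. An incoming splitting $c\to a$ factorises into a spin and a colour part. Integrated over azimuth, the spin part is a completely positive map $\cP_{ac}(z)$ on helicity matrices. Its eigenvalues are the unpolarised, helicity and transversity kernels $P$, $\Delta P$ and $\delta P$ \cite{ap}. The colour part is $H\to\Phi^\dagger_{ac}H=B^\dagger(H\otimes1)B$. Here $B$ is the colour vertex, normalised to $B^\dagger B=1$, and the unit matrix acts on the emitted parton. For gluon emission,
\begin{equation}\label{phi}
\Phi^\dagger_{aa}H=\frac{T_a^CHT_a^C}{C_a}=H-\frac{[T_a^C,[T_a^C,H]]}{2C_a}.
\end{equation}
The virtual term is a multiple of the unit matrix.
\end{description}

As $z\to1$ we have $\cP_{aa}\,dz\to2C_a\,dy$, so Eq.~(\ref{phi}) and its virtual term reproduce Eq.~(\ref{soft}). Soft gluons are therefore counted once if those with rapidity above the pair rapidity $Y$ are assigned to leg 1, and the others to leg 2. We transfer the evolution from $H$ to $\rho$ by taking the adjoint, and obtain
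\begin{align}
\frac{\partial\rho_{ab}(x_1,x_2)}{\partial\ln k^2}=\ab\sum_c\int_0^1dz\,\Big\{&\frac1z\big[\cP_{ac}(z)\otimes\Phi_{ac}\big]_1\,\rho_{cb}\Big(\frac{x_1}{z},x_2\Big)\nonumber\\
&-zP_{ca}(z)\,\rho_{ab}(x_1,x_2)\Big\}+(1\leftrightarrow2).\label{evol}
\end{align}
In this equation $\Phi_{aa}$ is replaced by the identity when the gluon lies outside the rapidity range of its leg. This implements the assignment above and makes the integral finite at $z=1$. Other prescriptions at this boundary differ by terms beyond our accuracy. Ours preserves positivity, which need not hold for colour--dependent distributions in the $\overline{\rm MS}$ scheme \cite{dgpp}. The cross section is now Eq.~(\ref{master}) at $k=M$, with the Born operator.

A gluon emitted on leg 1 by a parent of fraction $x'$ has $e^y=(1-z)x'\sqrt s/k$. The pair has $e^Y=x_1\sqrt{s/\hat s}$ with $x_1\le x'$. Consequently, on either leg,
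\begin{equation}\label{active}
\mbox{every gluon emission with } 1-z>k/M \mbox{ acts on the colour.}
\end{equation}

All the maps $\Phi$ preserve the colour trace. Hence {\em $\cL_{ab}$ obeys the ordinary spin--dependent DGLAP equations in both $x_1$ and $x_2$}, although it is not a product of two distributions.

\subsection{A Bound for Every Input}

From here on we use only Eqs.~(\ref{master}) and (\ref{evol}), the Born operators and $\rho\ge0$.

Cut off $1-z$ at a small value, to be removed at the end, and iterate Eq.~(\ref{evol}). The result is a sum over splitting histories $\omega$,
\begin{equation}\label{hist}
\sigma^D=\sum_\omega\int dv\,\Tr\big[\rho(Q_0)\,K_\omega\otimes\hat\sigma_\omega\big].
\end{equation}
Here $K_\omega$ is $K$ acted on by the successive maps $\Phi^\dagger$. The spin matrix $\hat\sigma_\omega\ge0$ includes all scalar weights, and the sum includes the momentum integrals. Setting $K_\omega=1$ gives $\sigma^\av$. Since $\hat\sigma_\omega$ is even in $v$, the last term of Eq.~(\ref{K}) does not contribute to the total rate.

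Let $X^\alpha$ be a multiplet of Hermitian colour matrices on one leg. By Schur's lemma, $\sum_\alpha X^\alpha X^\alpha=\|X\|^2$ is a number. Expanding $\sum_\alpha(X_1^\alpha/\|X_1\|\pm X_2^\alpha/\|X_2\|)^2\ge0$ gives
\begin{equation}\label{cs}
\pm\,X_1\cdot X_2\le\|X_1\|\,\|X_2\| .
\end{equation}
Each term in the bracket of Eq.~(\ref{K}) is such a product. The squared norms are $3$ for $F$, $\frac53$ for $D$, and $\frac{27}{8}$ for the 27 orthonormal matrices that make up $\Pi$.

By Eq.~(\ref{phi}), a gluon emission multiplies an octet by $\frac12$ on a gluon line and by $-\frac18$ on a quark line. It multiplies the {\bf 27}, whose Casimir is 8, by $-\frac13$. A quark--gluon conversion removes the {\bf 27}, which does not occur in ${\bf3}\otimes\bar{\bf3}$. It cannot increase the norm of an octet, because $BB^\dagger\le1$ implies $(B^\dagger XB)^2\le B^\dagger X^2B$.

Suppose that $\omega$ contains $n_g$ gluon emissions from gluons and $n_q$ from quarks or antiquarks with $1-z>k/M$. By (\ref{active}) and (\ref{cs}), the part of $K_\omega$ even in $v$ satisfies
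\begin{equation}\label{Kbound}
\pm(K_\omega-1)\le\frac{(40+72v^2)+81(1-v^2)}{7+9v^2}\,\kappa_g^{n_g}\kappa_q^{n_q}\le\frac{121}{7}\,\kappa_g^{n_g}\kappa_q^{n_q},
\end{equation}
where $\kappa_g=\frac12$ and $\kappa_q=\frac18$. The two terms in the numerator come from the octets and the {\bf 27}. For $q\bar q$ annihilation the constant $121/7$ can be replaced by one. Since $\rho$ and $\hat\sigma_\omega$ are positive,
\begin{equation}\label{kappa}
|\sigma^D-\sigma^\av|\le\frac{121}{7}\,\sigma^\kappa .
\end{equation}
Here $\sigma^\kappa$ is computed like $\sigma^\av$, but with the real kernels $\cP_{aa}$ multiplied by $\kappa_a$ for $1-z>k/M$. It depends only on the colour trace of the input.

We next eliminate $\sigma^\kappa$ in favour of the averaged cross section itself. Take the one--loop coupling $\ab=2/[\beta_0\ln(k^2/\Lambda^2)]$, and set $\ell_\mu=\ln(\mu^2/\Lambda^2)$ and $\ell_0=\ell_{Q_0}$. Define
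\begin{align}
\tau&=\int_{Q_0^2}^{M^2}\frac{dk^2}{k^2}\,\ab=\frac{2}{\beta_0}\ln\frac{\ell_M}{\ell_0},\nonumber\\
E(\mu)&=\int_{Q_0^2}^{\mu^2}\frac{dk^2}{k^2}\,\ab\,\ln\frac{\mu}{k}=\frac1{\beta_0}\Big(\ell_\mu\ln\frac{\ell_\mu}{\ell_0}-\ell_\mu+\ell_0\Big),\label{E}
\end{align}
with $E=0$ for $\mu<Q_0$. Let $M=2m_Q$, choose any $0<\lambda<1$, and put $\eta=\min\{1,\,3(1-\lambda)/(28\tau)\}$. Then, {\em for every positive input $\rho(Q_0)$},
\begin{equation}\label{main}
\boxed{\;\big|\sigma^D(m_Q)-\sigma^\av(m_Q)\big|\le\frac{35}{\lambda}\,\exp\Big[-\frac{14}{3}E\big(\eta e^{-\eta}M\big)\Big]\,\sigma^\av\big(\sqrt\lambda\,m_Q\big).\;}
\end{equation}
On the right the quark mass is lowered, while the luminosity and the coupling are kept at the scale $M$. The proof has three steps.

First, subtract $2C_az/(1-z)$ times the identity map from $\cP_{aa}$. The remainder has
\[
(P,\Delta P,\delta P)=6(1-z)\,(z+1/z,\;2,\;0)\quad\mbox{or}\quad\tfrac43(1-z)\,(1,\;1,\;0)
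\]
for gluons or quarks. A map with $\delta P=0$ and $|\Delta P|\le P$ is a set of non--negative transition rates between helicities, so it is completely positive. Moreover, $2C_a(1-\kappa_a)$ equals $3$ for gluons and $\frac73$ for quarks. Define
\[
w(z,k)=\frac73\,\frac{z}{1-z}\quad\mbox{for}\quad\frac kM<1-z<\eta,
\]
and $w=0$ elsewhere. Then $\cP_{aa}-w$ exceeds the kernel used in $\sigma^\kappa$ by a completely positive map. Let $\sigma'$ be the averaged cross section in which $w$ is removed from the real kernels and $\int w\,dz$ from the virtual terms. Comparing histories gives $\sigma^\kappa\le e^{-W}\sigma'(m_Q)$, where
\begin{equation}\label{Wint}
W=2\int_{Q_0^2}^{M^2}\frac{dk^2}{k^2}\,\ab\int w\,dz\ge\frac{14}{3}E\big(\eta e^{-\eta}M\big).
\end{equation}
We have used $\int w\,dz\ge\frac73[\ln(\eta M/k)-\eta]$ and $w\ge0$.

Second, the removed part of the evolution is a convolution independent of flavour and spin, so it commutes with the rest. It describes a Poisson process of emissions with density $\ab\,w\,dz\,dk^2/k^2$ on each leg. These multiply $\hat s$ by $Z=\prod_iz_i$. By dimensional analysis, $\hat\sigma(Z\hat s,m)=\hat\sigma(\hat s,m/\sqrt Z)/Z$. Therefore
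\begin{equation}\label{smear}
\sigma^\av\big(\sqrt\lambda\,m_Q\big)=\Big\langle\frac1Z\,\sigma'\big(m_Q\sqrt{\lambda/Z}\big)\Big\rangle .
\end{equation}
The mean loss obeys $\langle1-Z\rangle\le\langle\sum_i(1-z_i)\rangle\le\frac{14}{3}\tau\eta\le\frac12(1-\lambda)$. By Markov's inequality, $Z\ge\lambda$ has probability at least $\frac12$.

Third, at fixed $\hat s$ and $v$, each $h/m_Q^2$ in Eq.~(\ref{spin}) is a non--increasing function of $m_Q$. So is $(2-r)/m_Q^2$, and the range $|v|\le\beta$ shrinks as $m_Q$ grows. Hence $\sigma'(m)/m^2$ is non--increasing. For $Z\ge\lambda$, the quantity averaged in Eq.~(\ref{smear}) is thus at least $\lambda\sigma'(m_Q)$. It follows that $\sigma'(m_Q)\le(2/\lambda)\,\sigma^\av(\sqrt\lambda\,m_Q)$. Together with Eqs.~(\ref{kappa}) and (\ref{Wint}), and $242/7<35$, this proves Eq.~(\ref{main}).

Some comparison with a lighter quark is necessary. If the input is concentrated just above threshold, no gluon can be radiated and the colour correlation survives. The parameter $\lambda$ may, however, be fixed as close to one as we wish.

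At fixed $Q_0$, the exponential in Eq.~(\ref{main}) falls faster than any power of $M$. To make the terms neglected in Eq.~(\ref{master}) vanish as well, at fixed $Q_r$, choose $Q_0^2=\Lambda M$. Then $\tau$ and $\eta$ are constants, and the exponential is of order
\begin{equation}
(\Lambda/M)^\gamma,\qquad\gamma=\frac{28}{3\beta_0}\Big(\ln2-\frac12\Big)\simeq0.235
\end{equation}
for $\beta_0=23/3$. The colour average is therefore correct up to power corrections whenever $\sigma^\av(\sqrt\lambda\,m_Q)/\sigma^\av(m_Q)$ stays bounded.

\section{Heavy Flavours at the Tevatron and the LHC}

\subsection{Charm and Bottom at the Tevatron}

Near the bottom threshold there is little room for evolution, and for charm even the leading--power expansion is marginal. Eq.~(\ref{born}) shows how large the colour effects can then be. The eigenvalues of $K$ are $128/(7+9v^2)$ on the singlet, $(40+72v^2)/(7+9v^2)$ on one combination of the two octets, and zero on all other states. The sharp range allowed by positivity before evolution is
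\begin{equation}\label{range}
0\le\frac{d\sigma^D_{gg}}{d\sigma^\av_{gg}}\le\frac{128}{7+9v^2}.
\end{equation}
The upper end is the colour state of central exclusive production \cite{kmr}. A survival factor extracted from another process need not apply at these masses.

The last term of Eq.~(\ref{K}) gives a direct test. It produces a $Q$--$\bar Q$ charge asymmetry in gluon fusion at Born level, which no survival factor can generate. As an example, take the colour state of two gluons attached in a fixed order to one quark line. It is a singlet with probability $\frac18$. Otherwise it is an octet with symmetric and antisymmetric amplitudes of relative size $\sqrt5:3$. This state gives
\begin{equation}
\langle K\rangle=\frac{32+(5\pm9v)^2}{2\,(7+9v^2)},
\end{equation}
with the sign set by the order. The rate at $v=0$ is about four times the average, and the forward and backward rates at $|v|=1$ differ by a factor $19/4$. The example only illustrates the size of the colour factors, since the actual $\rho(Q_0)$ is non--perturbative.

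\subsection{Top at the LHC}

Eq.~(\ref{main}) covers arbitrarily singular inputs, and its constants are too large to be useful at the top mass. For a smooth luminosity we can do much better. Suppose that, as spin matrices,
\begin{equation}\label{ref}
\cL_{ab}(x_1,x_2;Q_0)\le\cL^*_{ab}=\frac{C\,l_al_b}{4\,(x_1x_2)^2},\qquad l_g=\frac{16}{31},\quad l_q=\frac{15}{31}.
\end{equation}
Here $q$ stands for the sum over five flavours of quarks and antiquarks. The colour state is arbitrary and may depend on $x_1$ and $x_2$. The reference luminosity $\cL^*$, continued to all $x_i>0$, is a scale--independent solution of the DGLAP equations, because the $l_a$ are the asymptotic momentum fractions. Let $\sigma^*$ be the cross section computed from it.

The bounds on the individual histories are positive, so we may evaluate them with $\cL^*$. The two legs are then independent, and each splitting has weight $zP(z)$. A gluon at the scale $M$ has been a gluon throughout with probability $p=e^{-5\tau/3}$. Given the conversions, the gluon emissions form a Poisson process, for which $\langle\kappa^n\rangle=e^{-(1-\kappa)\bar n}$. Since $z(1-z)P_{aa}\le2C_a$, their rates satisfy
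\[
\int_0^{1-k/M}zP_{aa}\,dz\ge2C_a\Big(\ln\frac Mk-c_a\Big),\qquad
c_a=\int_0^1dz\,\Big[\frac1{1-z}-\frac{zP_{aa}}{2C_a}\Big].
\]
The integrals are $c_g=\frac{11}{12}$ and $c_q=\frac{17}{12}$. Put $E_a=E(e^{-c_a}M)$.

On a leg without conversions, the mean reduction factor of the norm is at most $e^{-3E_g}$ for an octet and $e^{-4E_g}$ for the {\bf 27}. On a leg with conversions we use the weaker quark bound throughout, which gives $e^{-7E_q/3}$. The conversion nearest to the hard vertex maps $F^C\to\frac98t^C$ and $D^C\to\frac58t^C$. It multiplies their norms by $\frac34$ and $\frac{\sqrt5}{4}$, and the same holds for an antiquark. For the two legs together we obtain the factors
\begin{equation}
\Delta_8=\Big[p\,e^{-3E_g}+\tfrac34(1-p)\,e^{-7E_q/3}\Big]^2,\qquad\Delta_{27}=p^2e^{-8E_g}.
\end{equation}
They multiply the two terms in the numerator of Eq.~(\ref{Kbound}). The result is monotonic in $v^2$, so its maximum lies at $v^2=0$ or $1$. For gluon fusion at any $x_1$ and $x_2$, symmetrised in $v$, we have
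\begin{equation}\label{top}
|d\sigma^D-d\sigma^\av|\le\delta\;d\sigma^*,\qquad
\delta=\max\Big\{7\Delta_8,\;\frac{40\Delta_8+81\Delta_{27}}{7}\Big\}.
\end{equation}
By Eq.~(\ref{cs}), the odd term has coefficient at most $48\sqrt5\,|v|/(7+9v^2)<7$. The charge--odd part of the cross section is therefore bounded by $7\Delta_8\,d\sigma^*$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c||c|c|c||c|c|}\hline
$Q_0$ [GeV] & $M$ [GeV] & $p$ & $E_g$ & $E_q$ & $\Delta_8$ & $\delta$\\ \hline\hline
2 & 9    & 0.84 & 0.014 & 0.000 & 0.86  & 12.3\\
2 & 100  & 0.70 & 0.294 & 0.211 & 0.183 & 1.6\\
2 & 346  & 0.65 & 0.543 & 0.436 & 0.049 & 0.35\\
2 & 1000 & 0.62 & 0.801 & 0.675 & 0.013 & 0.093\\ \hline
5 & 346  & 0.73 & 0.287 & 0.213 & 0.186 & 1.7\\
5 & 1000 & 0.69 & 0.473 & 0.381 & 0.069 & 0.53\\ \hline
\end{tabular}
\caption{The closed--form bound of Eq.~(\ref{top}) for $\beta_0=23/3$ and $\Lambda=0.09$~GeV, corresponding to $\alpha_S(M_Z)\simeq0.118$. The values $M=9$ and $346$~GeV are the bottom and top thresholds.}
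\end{table}

Table~1 shows the transition from bottom to top. If the luminosity has the reference shape, $\delta$ bounds the relative error of the colour average. For $Q_0=2$~GeV, the range from 0 to 18.3 in Eq.~(\ref{range}) then narrows to between 0.65 and 1.35 at the top threshold, in both single and double diffraction. For any other shape, the relative error is bounded by $\delta$ times $d\sigma^*/d\sigma^\av\ge1$. This ratio can be large, especially near the kinematic limit, and Eq.~(\ref{kappa}) should then be evaluated with the actual luminosity. The last two rows show that the bound also weakens considerably if rescattering extends to higher transverse momenta.

Once the colour average applies, the survival factor has a process--independent meaning. For single diffraction define $S_{ab}=L_{ab}/(f^D_af_b)$, where $f^D$ is the diffractive distribution of deep inelastic scattering. For double diffraction use $f^D_af^D_b$ in the denominator. Numerator and denominator obey the same linear equation, which preserves positivity and involves only larger momentum fractions. Applying it to $L_{ab}-S\,f_a^Df_b$ with constant $S$ gives, for $Q_0\le\mu<M$,
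\begin{equation}\label{surv}
\inf S_{cd}(x_1',x_2';\mu)\le S_{ab}(x_1,x_2;M)\le\sup S_{cd}(x_1',x_2';\mu),
\end{equation}
where the extrema run over flavours and over $x_i'\ge x_i$. Tagged data at a lower scale and the same beam energy thus constrain the survival factor for top without a model of rescattering.

Spin correlations are not Sudakov suppressed, because soft emission conserves spin. They remain in $\sigma^\av$ as the weights of the three gluon states in Eq.~(\ref{spin}), which resolved Pomeron calculations fix in the ratio $1:1:2$.

\section{Conclusions}

We have replaced the factorisation hypothesis of Ref.~\cite{heyssler}, and the survival factor of later calculations, by Eqs.~(\ref{master}) and (\ref{evol}). All leading--power factorisation breaking resides in one density matrix of the two incoming partons. Its colour trace is a joint luminosity with ordinary DGLAP evolution. Its colour correlations can change the charm and bottom rates by large factors and produce a charge asymmetry at Born level. For large masses they disappear, whatever the input, in the sense of Eq.~(\ref{main}).

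The reduction to a density matrix holds to all orders in rescattering, given the leading--power separation stated in Section~2. The evolution and the bounds use one--loop kernels and Born cross sections, and we have not shown that they persist at higher orders. They do not cover samples defined by a veto on soft radiation. Nor do they fix the absolute rate from deep inelastic data: the joint luminosity has to be measured in hadron--hadron collisions. Dijet and $W$ production with tagged protons can constrain it, and a charge asymmetry measurement in diffractive bottom production would test the colour correlations.

\end{document}
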